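\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hess}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\define}{\textbf}

\begin{document}

\title{Multiplicity-free classes of Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson and Tymoczko expanded the class of a regular semisimple Hessenberg variety of type $A$ as a sum of distinct Schubert classes, provided its dominant permutation lies in $S_k\subset S_n$ with $2k\leq n$. We determine, in every Lie type, exactly which regular semisimple Hessenberg varieties have such an expansion. For a simply laced group the condition is that every root omitted from the Hessenberg space has height greater than half the Coxeter number; in type $A$ this reads $2k\leq n+1$. For all of these varieties we give the expansion by one closed formula, in terms of Kostant's cascade of orthogonal roots.
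\end{abstract}

\maketitle

\section{Introduction}

The class of a subvariety of a flag variety $G/B$ is a nonnegative combination of Schubert classes, and it is usually hard to say which ones occur and how often. The subvariety is \emph{multiplicity-free} if each occurs at most once. This is a strong property: Brion showed that an irreducible multiplicity-free subvariety is normal and degenerates to a reduced union of Schubert varieties \cite{brion}. This paper classifies the multiplicity-free regular semisimple Hessenberg varieties in all Lie types, and computes their classes.

Hessenberg varieties were introduced in \cite{mps}. In type $A$, the variety attached to a matrix $X$ and a Hessenberg function $h$ consists of the flags in $\C^n$ with $XF_i\subseteq F_{h(i)}$ for all $i$. For $X$ regular semisimple, Anderson and Tymoczko \cite{at} identified its class with a specialization $\Sch_w(x_1,\ldots,x_n;x_n,\ldots,x_1)$ of the double Schubert polynomial of a dominant permutation $w=w(h)$. Their main theorem writes this class as a sum of distinct Schubert classes in the \emph{stable range}, where $w\in S_k$ and $2k\leq n$.

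For a general group, $h$ is replaced by an upper ideal $I$ of positive roots, and the class of the regular semisimple Hessenberg variety $\Hess_I$ is the product of the roots in $I$; see \cite{afz}, \cite{itw}. Work on its Schubert expansion has concentrated on the permutahedral variety \cite{hhmp}, \cite{nt} and on decompositions into Richardson classes \cite{kss}. Multiplicity-free expansions for certain Hessenberg varieties of operators with two eigenvalues appear in \cite{cpsu}. In type $A$ each coefficient of $[\Hess_I]$ is a sum of Schubert structure constants \cite{at}, so formulas for those constants apply to it: see \cite{huang} for separated descents, and the recent preprints \cite{st}, \cite{rule} for the general problem. To our knowledge, the exact range in which $\Hess_I$ is multiplicity-free has not been found before, even in type $A$.

The answer depends only on heights. In an irreducible simply laced root system with Coxeter number $c$, call a positive root \emph{high} if its height exceeds $c/2$. In general, call a root high if it is long and is high in its component of the subsystem of long roots. Let $\K$ be Kostant's cascade (recalled in Section \ref{sec:basic}), and let $\sigma_z$ be the Schubert class of codimension $\ell(z)$.

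\medskip

\noindent {\bf Theorem \ref{thm:main}.} {\em In every Lie type, $\Hess_I$ is multiplicity-free if and only if every root in $I$ is high. In that case
\[ [\Hess_I]=\sum_z \sigma_z, \]
the sum over all $z$ in the Weyl group such that $\ell(z)=|I|$ and $z(I)\cap\pm\K=\emptyset$.}

\medskip

In type $A$ the theorem enlarges the stable range when $n$ is odd, and shows that no further enlargement is possible for any Hessenberg function.

\medskip

\noindent {\bf Corollary \ref{cor:typeA}.} {\em The regular semisimple Hessenberg variety of $h$ is multiplicity-free if and only if $w(h)\in S_k$ for some $k$ with $2k\leq n+1$. Its class is then the sum of $\sigma_z$ over the $z\in S_n$ of length $\ell(w(h))$ such that $z(i)+z(j)\neq n+1$ whenever $j>h(i)$.}

\medskip

Two pieces of earlier combinatorics are close to this formula. In types $B$ and $D$, the product of the roots in an ideal of high roots is an involution Schubert polynomial, whose expansion in type $A$ Schubert polynomials is known \cite{wy}, \cite{hmp}. In types $D_{2n}$, $E_7$ and $E_8$, Green and Xu \cite{gx} studied the action of the Weyl group on maximal sets of orthogonal roots. These works suggested the shape of our formula, but the proofs do not use them.

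Section \ref{sec:basic} sets up notation. In Section \ref{sec:conn} we use Brion's theorem to restate multiplicity-freeness as a connectivity property, which passes to certain Levi subgroups. Sections \ref{sec:high} and \ref{sec:low} prove the two directions of the classification for simply laced groups, and Section \ref{sec:formula} proves the formula for them. The remaining types are treated in Section \ref{sec:other}. We give no formula for the classes that are not multiplicity-free.

\section{Basic setup} \label{sec:basic}

\subsection{Flag varieties}

Let $G\supset B\supset T$ be a connected complex reductive group, a Borel subgroup and a maximal torus, with Lie algebras $\fg\supset\fb\supset\mathfrak{t}$, roots $\Phi\supset\Phi^+$, and Weyl group $W$. Fix root vectors $E_\beta\in\fg_\beta$, and let $\rho$ be half the sum of the positive roots. For $z\in W$ put
\[ \Sigma_z=\overline{BzB/B},\qquad \Omega_z=\overline{B^-zB/B},\qquad \sigma_z=[\Omega_z]. \]
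Then $\Sigma_z$ has dimension $\ell(z)$, and the classes $[\Sigma_z]$ are dual to the $\sigma_z$. We identify each weight with a class in $H^2(G/B)$, with signs chosen so that dominant weights correspond to globally generated line bundles. For a simple root $\alpha$, let $P_\alpha$ be the minimal parabolic subgroup and $p_\alpha:G/B\to G/P_\alpha$ the projection. The \define{divided difference operator} $\partial_\alpha=p_\alpha^*p_{\alpha*}$ acts on polynomials in the weights by $(1-s_\alpha)/\alpha$. It sends $\sigma_z$ to $\sigma_{zs_\alpha}$ if $zs_\alpha<z$, and to $0$ otherwise.

\subsection{Hessenberg varieties and their coefficients}

An \define{ideal} is a subset $I\subseteq\Phi^+$ that is closed upward in the usual order on roots. It determines a $B$-stable subspace and, for each $X\in\fg$, a \define{Hessenberg variety}:
\[ H_I=\fb\oplus\bigoplus_{\beta\in\Phi^+\setminus I}\fg_{-\beta},\qquad \Hess(X,I)=\{gB \mid g^{-1}\cdot X\in H_I\}. \]
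Thus $\Hess(X,I)$ is the zero locus of the section $X$ of the bundle $G\times^B(\fg/H_I)$, and these sections generate the bundle. For $X$ regular semisimple we write $\Hess_I$. This zero scheme is nonempty and smooth of codimension $|I|$ \cite{mps}, so
\[ [\Hess_I]=\prod_{\beta\in I}\beta=\sum_{\ell(z)=|I|}m_{I,z}\,\sigma_z \]
for integers $m_{I,z}\geq0$, not all zero. By Bertini's theorem, if $\ell(z)=|I|$ and $X$ is general then $\Hess(X,I)\cap\Sigma_z$ consists of $m_{I,z}$ reduced points, all in the open cell. We call $I$ \define{multiplicity-free} if all $m_{I,z}\leq1$. This depends only on $\Phi$ and $I$, and can be tested on each irreducible component of $\Phi$.

If $I$ contains no simple root, then $\Hess_I$ is irreducible \cite[Appendix]{at}. If $I$ contains a simple root, then it is not multiplicity-free. Indeed, it then contains all roots in the nilradical of a maximal parabolic subgroup $P$. Their product is the top Chern class of $G/P$, which is divisible by the Euler characteristic $\chi(G/P)\geq2$.

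\subsection{Roots}

We will often use the following consequence of the definition of an ideal:
\begin{equation}\label{eqn:positive}
\text{if $\delta\in I$, $\eta\in\Phi^+\setminus I$, and $\delta-\eta$ is a root, then $\delta-\eta\in\Phi^+$.}
\end{equation}
Write $I_0$ for the set of high roots.

Suppose $\Phi$ is irreducible and simply laced, with $(\beta,\beta)=2$ for all roots. The sum of two roots is a root exactly when their inner product is $-1$. Let $c$ be the Coxeter number and put $d=\lfloor c/2\rfloor$. Then $I_0=\{\beta\mid\hgt\beta>d\}$, and the highest root $\theta$ has height $c-1$, so
\begin{equation}\label{eqn:bound}
\text{no root has height greater than $2d$.}
\end{equation}
For $\gamma\in\Phi^+$, let $A(\gamma)$ be the set of $\epsilon\in\Phi^+$ with $(\epsilon,\gamma)=-1$, and let $D(\gamma)$ be the set of unordered pairs of positive roots with sum $\gamma$. Computing $(2\rho,\gamma)$, and recalling that $2c-4$ roots have inner product $1$ with $\gamma$, one gets the standard counts
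\begin{equation}\label{eqn:counts}
|D(\gamma)|=\hgt\gamma-1,\qquad |A(\gamma)|=c-1-\hgt\gamma.
\end{equation}

\subsection{The cascade}

In any root system, choose the highest root of an irreducible component, pass to the subsystem orthogonal to it, and repeat until no roots remain. The set $\K$ of chosen roots is independent of the choices, and is called the \define{cascade}. Let $\fn$ be the nilradical of $\fb$ and $f=\sum_{\beta\in\K}E_{-\beta}$. Kostant proved that the $B$-orbit of $f$ in $\fg/\fb$ is open \cite{kostant}, that is, $[\fb,f]+\fb=\fg$. Taking orthogonal complements gives
\begin{equation}\label{eqn:kostant}
\text{if $\xi\in\fn$ and $[f,\xi]\in\fn$, then $\xi=0$.}
\end{equation}

\section{Multiplicities and connectivity} \label{sec:conn}

The result of Brion that we need is the following.

\begin{theorem}[{\cite[Theorem 1]{brion}}]\label{thm:brion}
An irreducible multiplicity-free subvariety of $G/B$ is normal, and has a flat degeneration in $G/B$ to a reduced union of Schubert varieties.
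\end{theorem}

\begin{proposition}\label{prop:conn}
An ideal $I$ is multiplicity-free if and only if $\Hess(X,I)\cap\Sigma_z$ is connected or empty for every $X\in\fg$ and every $z\in W$.
\end{proposition}

\begin{proof}
The condition is sufficient, as one sees by taking $X$ general. For the converse, we first show by induction on $\ell(z)$ that $V\cap\Sigma_z$ is connected or empty for every irreducible multiplicity-free $V\subseteq G/B$. This is clear for $z=1$. Otherwise write $z=z's_\alpha>z'$, and put $p=p_\alpha$ and $V'=p^{-1}(p(V))$. If $V'\neq V$, then $\partial_\alpha[V]$ is $[V']$ times the degree of $V\to p(V)$. So this degree is $1$ and $V'$ is multiplicity-free. Hence $V'$ and $p(V)$ are normal, and $V\to p(V)$ has connected fibers by Zariski's main theorem. If $V'=V$, the fibers are projective lines. In both cases, since $\Sigma_z=p^{-1}(p(\Sigma_{z'}))$, the map
\[ V\cap\Sigma_z\longrightarrow p(V)\cap p(\Sigma_{z'})=p(V'\cap\Sigma_{z'}) \]
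is a proper surjection with connected fibers. Its target is connected or empty by induction, so its source is too.

Now let $I$ be multiplicity-free. It contains no simple root, so $\Hess_I$ is irreducible, and the assertion holds for regular semisimple $X$. For arbitrary $X$, suppose $\Hess(X,I)\cap\Sigma_z$ is covered by disjoint open sets $U,U'$ of the classical topology, and has points $F\in U$ and $F'\in U'$. The Borel subalgebras corresponding to $F$ and $F'$ share a Cartan subalgebra; let $S$ be a regular element of it. For small $t\neq0$, the element $X+tS$ is regular semisimple, and $\Hess(X+tS,I)\cap\Sigma_z\subseteq U\cup U'$ by compactness. This intersection still contains $F$ and $F'$, so it is disconnected, a contradiction.
\end{proof}

Since $X$ can be conjugated, the proposition applies equally to translates of $\Sigma_z$. A suitable choice of $X$ now gives a way to lower the rank.

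\begin{proposition}\label{prop:reduce}
Let $\eta$ be a long root which is a maximal element of $\Phi^+\setminus I$. Let $\Phi'$ be the system of roots orthogonal to $\eta$, with positive roots $\Phi'\cap\Phi^+$. If $I$ is multiplicity-free, then so is the ideal $I'=I\cap\Phi'$ of $\Phi'$.
\end{proposition}

\begin{proof}
Let $L$ be the Levi subgroup with root system $\Phi'$, and identify its flag variety with $LB/B$. As $\eta$ is long, the derived group of $L$ fixes $E_{-\eta}$. Suppose $m_{I',u}\geq2$. After a translation, there is an $X'\in\operatorname{Lie}L$ whose Hessenberg variety for $I'$ meets the cell $u^{-1}(B\cap L)uB/B$ transversally at the base point $F=1B$, and also at a second point $F'$. Put $X=E_{-\eta}+X'$. Then $F,F'\in\Hess(X,I)$, because $E_{-\eta}\in H_I$.

Define $z\in W$ by
\[ z^{-1}\Phi^+=u^{-1}(\Phi'\cap\Phi^+)\cup\{\gamma\in\Phi\mid(\gamma,\eta)>0\}. \]
The cell $z^{-1}BzB/B$ contains the previous one, and hence $F$ and $F'$. Its tangent space at $F$ is $\mathfrak{u}_0\oplus\mathfrak{u}_1$, where $\mathfrak{u}_0\subseteq\operatorname{Lie}L$ is tangent to the smaller cell, and $\mathfrak{u}_1$ is the sum of the $\fg_{-\gamma}$ with $\gamma\in\Phi^+$ and $(\gamma,\eta)<0$. A vector $\xi_0+\xi_1$ is tangent to $\Hess(X,I)$ only if
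\[ [\xi_1,E_{-\eta}]+[\xi_0,X']+[\xi_1,X']\in H_I. \]
The three terms have weights $-1,0,1$ for the coroot $\eta^\vee$, so each must lie in $H_I$. For $\gamma$ as above, $\gamma+\eta$ is a root, and it lies in $I$ by maximality of $\eta$. Hence $\xi_1=0$, and $\xi_0=0$ by transversality. So $F$ is an isolated point of $\Hess(X,I)\cap z^{-1}\Sigma_z$, and it is not the only point. This contradicts Proposition \ref{prop:conn}.
\end{proof}

\section{Ideals of high roots} \label{sec:high}

From here through Section \ref{sec:formula}, $\Phi$ is simply laced. Each statement reduces to the irreducible components, so in the proofs $\Phi$ is irreducible.

\begin{theorem}\label{thm:high}
Every ideal $I\subseteq I_0$ is multiplicity-free.
\end{theorem}

We will show that the nonzero coefficients for $I_0$ are all equal, and that the class of any smaller ideal is obtained from that of $I_0$ by divided differences. Both steps rest on one observation.

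\begin{lemma}\label{lemma:chain}
If $\alpha$ is simple and $\beta,\beta'$ are distinct high roots with $(\beta,\alpha)=(\beta',\alpha)=1$, then $\beta-\beta'$ is a root. In particular, $\hgt\beta\neq\hgt\beta'$.
\end{lemma}

\begin{proof}
If $(\beta,\beta')=-1$ then $\beta+\beta'$ is a root, and if $(\beta,\beta')=0$ then $(\beta-\alpha)+\beta'$ is a root. Both contradict \eqref{eqn:bound}.
\end{proof}

\begin{proposition}\label{prop:equal}
The nonzero coefficients $m_{I_0,z}$ are all equal.
\end{proposition}

\begin{proof}
Let $\lambda$ be the sum of the high roots. For $\alpha$ simple, $(\lambda,\alpha)$ counts the $\beta\in I_0$ with $(\beta,\alpha)=1$ and $\beta-\alpha\notin I_0$. These all have height $d+1$, so there is at most one, by Lemma \ref{lemma:chain}. Thus $\rho-\lambda$ is dominant.

Write $m_z=m_{I_0,z}$. Suppose first that $m_z$ and $m_{z'}$ are nonzero, where $z\neq z'$ are both covered by some $y$ in Bruhat order. The variety $\Sigma_y$ is normal, with canonical class $-\rho-\Delta$, where $\Delta$ is the sum of the Schubert divisors in $\Sigma_y$ \cite[Theorem 4.2]{ram}. For general $X$, the intersection $C=\Hess(X,I_0)\cap\Sigma_y$ is a smooth curve in the smooth locus of $\Sigma_y$, transverse to $\Delta$. By adjunction,
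\[ K_C+\Delta|_C=-(\rho-\lambda)|_C . \]
The right side has degree at most $0$ on each component of $C$, so each component meets $\Delta$ in at most two points.

The family of all the intersections $\Hess(X,I_0)\cap\Sigma_y$, for $X\in\fg$, is a vector bundle over $\Sigma_y$, so it is irreducible. Hence monodromy permutes the components of $C$ transitively. If there are $r$ of them, each meets $\Sigma_z$ in $m_z/r$ points and $\Sigma_{z'}$ in $m_{z'}/r$ points. These are positive integers with sum at most $2$, so $m_z=m_{z'}=r$.

It remains to link any two nonzero coefficients by such pairs. By Borel's fixed point theorem, $\Hess_{I_0}$ has a $B^-$-stable flat limit, whose support is the union of the $\Omega_z$ with $m_z\neq0$. Now $\Hess_{I_0}$ is irreducible, and a flat limit of irreducible projective varieties is connected in codimension one. (Cut down to curves by general hyperplanes, and apply the theorems of Bertini and Zariski.) Finally, if $\Omega_z$ and $\Omega_{z'}$ meet in codimension one, they both contain some $\Omega_y$ with $y$ covering $z$ and $z'$.
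\end{proof}

\begin{lemma}\label{lemma:step}
For every ideal $I\subsetneq I_0$, there are a root $\beta\in I_0\setminus I$ and a simple root $\alpha$ such that $I\cup\{\beta\}$ is an ideal, $(\beta,\alpha)=1$, and $s_\alpha I=I$.
\end{lemma}

\begin{proof}
Let $t>d$ be the largest height in $\Phi^+\setminus I$, and let $M$ be the set of roots of height $t$ outside $I$. Adding any one of them to $I$ gives an ideal. Let $M^-$ be the set of roots $\beta-\alpha$ with $\beta\in M$ and $\alpha$ simple, and form a graph on $M\cup M^-$ by joining $\beta$ to $\beta-\alpha$ with an edge labeled $\alpha$. By Lemma \ref{lemma:chain} the labels are distinct, hence linearly independent, so the graph has no cycle. Also $|M^-|\geq|M|$, because the lowering operator of the principal $\mathfrak{sl}_2$ is injective on the span of the root vectors of height $t$. A forest has fewer edges than vertices, so some vertex $\beta-\alpha\in M^-$ lies on only one edge.

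If $s_\alpha I\neq I$, there is a $\gamma\in I$ with $(\gamma,\alpha)=1$ and $\gamma-\alpha\notin I$. Then $\hgt\gamma\leq t+1$, while $\gamma-\beta$ is a positive root by Lemma \ref{lemma:chain} and \eqref{eqn:positive}. So $\gamma-\beta$ is simple, and $\gamma-\alpha$ is a second element of $M$ joined to $\beta-\alpha$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
In the situation of Lemma \ref{lemma:step}, the product of the roots in $I$ is $s_\alpha$-invariant and $\partial_\alpha\beta=1$, so $\partial_\alpha[\Hess_{I\cup\{\beta\}}]=[\Hess_I]$. By induction, every nonzero coefficient for an ideal $I\subseteq I_0$ is one of the coefficients $m_{I_0,z}$. Taking $I=\emptyset$ shows that some $m_{I_0,z}$ equals $1$, and Proposition \ref{prop:equal} finishes the proof.
\end{proof}

\section{Ideals with multiplicities} \label{sec:low}

\begin{theorem}\label{thm:low}
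Every multiplicity-free ideal is contained in $I_0$.
\end{theorem}

\begin{proof}
We use induction on the rank. Suppose $I$ is multiplicity-free and $I\not\subseteq I_0$. Then $I$ contains a root of height $d$ and no simple root, so $d\geq2$. Let $t\geq1$ be the largest height in $\Phi^+\setminus I$. For any $\eta\notin I$ of height $t$, Proposition \ref{prop:reduce} and induction show that every root in $I'=I\cap\Phi'$ is high in $\Phi'$. We contradict this in each of three cases.

\medskip
{\it Case 1: $t\geq d$.} We can choose $\eta$ orthogonal to some $\gamma\in I$ of height $d$. Indeed, $\gamma-\eta$ is never a root, by \eqref{eqn:positive}, and $\gamma+\eta$ can be a root only if $t=d$ and $c=2d+1$. In that event $\Phi$ has type $A_{2d}$, and its roots of height $d$ are the $x_i-x_{i+d}$. Some lie in $I$ and some do not, and consecutive ones are orthogonal since $d\geq2$, so the choice is again possible.

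Let $\epsilon\in A(\gamma)$. If $(\epsilon,\eta)=-1$, then $\gamma+\epsilon+\eta$ is a root, contradicting \eqref{eqn:bound}. So if $\epsilon\notin\Phi'$, then $(\epsilon,\eta)=1$. The root $\epsilon-\eta$ then has inner product $-1$ with both $\gamma$ and $\eta$, so it is negative by what we just showed. The root $\gamma+\epsilon-\eta$ is positive by \eqref{eqn:positive}. Therefore
\[ \epsilon\longmapsto\{\eta-\epsilon,\ \gamma+\epsilon-\eta\} \]
maps $A(\gamma)\setminus\Phi'$ to the set of pairs in $D(\gamma)$ that do not lie in $\Phi'$. It is injective, since $\eta-\epsilon$ is the only member of the pair having inner product $1$ with $\eta$. So $|A(\gamma)|-|D(\gamma)|$ does not decrease on passing to $\Phi'$. In $\Phi$ it equals $c-2d\geq0$. By \eqref{eqn:counts}, applied to the component of $\Phi'$ containing $\gamma$, the root $\gamma$ is not high in $\Phi'$.

\medskip
{\it Case 2: $t<d$, and $\Phi$ has type $A_{n-1}$.} Here $n\geq2t+2$, and $\Phi'$ has Coxeter number $n-2\geq2t$. It suffices to find a root of $I'$ of height $t$ in $\Phi'$. If $t=1$, take $\eta=x_2-x_3$ and the root $x_1-x_4$. If $t\geq2$, write $\eta=x_i-x_{i+t}$. At least three indices lie outside the interval $[i,i+t]$, so by symmetry we may assume $i+t+2\leq n$. Then take the root $x_{i+1}-x_{i+t+2}$.

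\medskip
{\it Case 3: $t<d$, and $\Phi$ has type $D$ or $E$.} Now $c=2d$. Let $I_0'$ be the set of high roots of $\Phi'$. The number of roots of height $j$ is the number of exponents that are at least $j$, which gives the following values.
\[
\begin{array}{c|cccc}
\Phi & D_n & E_6 & E_7 & E_8\\ \hline
\Phi' & A_1\times D_{n-2} & A_5 & D_6 & E_7\\
d & n-1 & 6 & 9 & 15\\
|I_0| & \lfloor(n-1)^2/4\rfloor & 8 & 14 & 28\\
|I_0'| & \lfloor(n-3)^2/4\rfloor & 3 & 6 & 14
\end{array}
\]
In each case $|I_0|=|I_0'|+d-1$, and there are at least three roots of each height from $1$ to $d$. So the set $J\subseteq I$ of all roots of height greater than $t$ has at least $|I_0|+3(d-t)$ elements.

We bound the number of $\delta\in J\setminus\Phi'$. If $(\delta,\eta)=1$, then $\delta-\eta\in A(\eta)$, which allows at most $2d-1-t$ such roots. If $(\delta,\eta)=-1$, then $\delta\in J\cap A(\eta)$, and we claim that this set has at most $2d-1-2t$ elements. If it is nonempty, take $\delta$ in it of least height. Each of the at least $t$ pairs in $D(\delta)$ has a member in $A(\eta)$, and by minimality that member is not in $J$. The pairs are disjoint, so the claim follows. Hence
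\[ |I'|\geq|I_0|+3(d-t)-(2d-1-t)-(2d-1-2t)=|I_0'|+1, \]
and $I'\not\subseteq I_0'$.
\end{proof}

\section{A combinatorial formula} \label{sec:formula}

Say that $z\in W$ is \define{admissible} for $I$ if $z(I)\cap\pm\K=\emptyset$.

\begin{theorem}\label{thm:formula}
Let $I\subseteq I_0$ be an ideal and let $\ell(z)=|I|$. Then $m_{I,z}=1$ if $z$ is admissible for $I$, and $m_{I,z}=0$ otherwise.
\end{theorem}

The proof needs two lemmas, one geometric and one about lengths. Put
\[ Y_z=\{X\in\fg\mid\Hess(X,I)\cap\Sigma_z\neq\emptyset\}=\overline{BzB}\cdot H_I . \]
This set is closed, irreducible and $B$-stable, and $Y_{s_\alpha z}=P_\alpha\cdot Y_z$ when $s_\alpha z>z$. If $\ell(z)=|I|$, then $m_{I,z}\neq0$ exactly when $Y_z=\fg$. For a set $R$ of mutually orthogonal roots, let $\fk_R=\mathfrak{t}\oplus\bigoplus_{\beta\in\pm R}\fg_\beta$. Then $\fk_R\subseteq z\cdot H_I$ if and only if $z(I)\cap\pm R=\emptyset$.

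\begin{lemma}\label{lemma:fixed}
If $I$ is multiplicity-free and $\fk_R\subseteq Y_z$, then $u(I)\cap\pm R=\emptyset$ for some $u\leq z$.
\end{lemma}

\begin{proof}
This is clear for $z=1$. Write $z=sz'>z'$ with $s=s_\alpha$ simple. By induction it suffices to show that $\fk_R$ or $\fk_{sR}$ lies in $Y_{z'}$.

For $X\in Y_z$, consider the nonempty closed set
\[ Z(X)=\{gB\in P_\alpha/B\mid g^{-1}\cdot X\in Y_{z'}\}\subseteq\mathbb{P}^1. \]
The variety $\Hess(X,I)\cap\Sigma_z$ is the union of the nonempty sets $\Hess(X,I)\cap g\Sigma_{z'}$ for $gB\in Z(X)$. A flag lying in two of the translates $g\Sigma_{z'}$, $gB\in\mathbb{P}^1$, lies in all of them, because its position relative to $gB$ is the same for all but one point $gB$. So the union is disjoint unless $Z(X)=\mathbb{P}^1$. By Proposition \ref{prop:conn}, $Z(X)$ is a single point or all of $\mathbb{P}^1$.

Suppose $\alpha\notin\pm R$. Then $\alpha$ is not in the lattice spanned by $R$, so some $\tau\in T$ has $\alpha(\tau)\neq1$ and $\beta(\tau)=1$ for all $\beta\in R$. For $X\in\fk_R$ the set $Z(X)$ is $\tau$-stable, so it contains one of the two fixed points $1B$ and $sB$. Thus $\fk_R\subseteq Y_{z'}\cup s\cdot Y_{z'}$, and we are done because $\fk_R$ is irreducible.

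Suppose $\alpha\in\pm R$, and put $R'=R\setminus\{\pm\alpha\}$. Since $sR'=R'$, the previous case gives $\fk_{R'}\subseteq Y_{z'}\cap s\cdot Y_{z'}$. So for $X\in\fk_{R'}$ the set $Z(X)$ contains two points, and is all of $\mathbb{P}^1$. Hence $Y_{z'}$ contains $P_\alpha\cdot\fk_{R'}$. This includes a dense subset of $\fk_R$, since diagonalizable elements are dense in $\mathfrak{sl}_2$.
\end{proof}

\begin{lemma}\label{lemma:length}
If $z$ is admissible for an ideal $I\subseteq I_0$, then $\ell(z)\geq|I|$.
\end{lemma}

\begin{proof}
We use induction on the rank. If $I\neq I_0$, take $\beta$ and $\alpha$ as in Lemma \ref{lemma:step}. The roots $z\beta$ and $zs_\alpha\beta$ have inner product $1$, so they are not both in $\pm\K$. Thus $z$ or $zs_\alpha$ is admissible for $I\cup\{\beta\}$, and the bound for that ideal implies the bound for $I$. We may therefore assume that $I=I_0\neq\emptyset$, and that $z$ is admissible of least length.

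Put $\Psi=z^{-1}\Phi^+$ and $R=z^{-1}\K$, so that $R$ is the cascade of the positive system $\Psi$. Then $R\subseteq\Phi^+\setminus I$: if $z^{-1}\beta$ were negative for some $\beta\in\K$, then $s_\beta z$ would be shorter and admissible. As $\theta\in I\cap\K$, we have $z\neq1$. Choose a simple $\alpha$ with $zs_\alpha<z$. Then $zs_\alpha$ is not admissible, so $s_\alpha\eta\in I_0$ for some $\eta\in R$. It follows that $\hgt\eta=d$, and $\eta$ is maximal in $\Phi^+\setminus I$. Let $\Phi'$ be the system of roots orthogonal to $\eta$, and let $N=\Phi^+\setminus\Psi$, a set of $\ell(z)$ roots. We compare $N$ with $I$, first inside $\Phi'$ and then outside it.

By Theorem \ref{thm:high}, Proposition \ref{prop:reduce} and Theorem \ref{thm:low}, the roots of $I\cap\Phi'$ are high in $\Phi'$. Also $R\setminus\{\eta\}$ is the cascade of $\Psi\cap\Phi'$, since the highest root of a component remains the highest root of a component in any subsystem that contains it. By induction, $|N\cap\Phi'|\geq|I\cap\Phi'|$.

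Every $\delta\in I\setminus\Phi'$ has $(\delta,\eta)=1$, by \eqref{eqn:bound}. Let $\mathfrak{a}$ be the sum of these $\fg_\delta$, and put $f=\sum_{\beta\in R}E_{-\beta}$. For $\xi\in\mathfrak{a}$, the bracket $[f,\xi]$ lies in $\fn$ by \eqref{eqn:positive}. It is the sum of $[E_{-\eta},\xi]$, which has $\eta^\vee$-weight $-1$, and a vector of weight $1$. Suppose its components in the root spaces indexed by $N\setminus\Phi'$ all vanish. Then $[f,\xi]$ lies in $\fn_\Psi=\bigoplus_{\gamma\in\Psi}\fg_\gamma$, and so does $[E_{-\eta},\xi]$. Bracketing with $E_\eta\in\fn_\Psi$ gives $\xi\in\fn_\Psi$. Now \eqref{eqn:kostant}, applied to $\Psi$, forces $\xi=0$. So $\mathfrak{a}$ embeds in a space of dimension $|N\setminus\Phi'|$, and $|N\setminus\Phi'|\geq|I\setminus\Phi'|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By Theorem \ref{thm:high}, we must show that $Y_z=\fg$ if and only if $z$ is admissible. If $Y_z=\fg$, Lemma \ref{lemma:fixed} with $R=\K$ gives an admissible $u\leq z$, and $u=z$ by Lemma \ref{lemma:length}.

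Conversely, let $z$ be admissible, so that $\fk_\K\subseteq Y_z$. A reduced word for $z$ gives $Y_z=P_{\alpha_1}\cdots P_{\alpha_{|I|}}\cdot H_I$. Each factor either raises the dimension by one or leaves the variety unchanged. If $Y_z\neq\fg$, one factor can be omitted, so $Y_z=Y_{z'}$ for some $z'$ with $\ell(z')<|I|$. Lemma \ref{lemma:fixed} then gives an admissible element of length less than $|I|$, contradicting Lemma \ref{lemma:length}.
\end{proof}

\section{All Lie types} \label{sec:other}

We now allow roots of two lengths.

\begin{theorem}\label{thm:main}
In every Lie type, $\Hess_I$ is multiplicity-free if and only if every root in $I$ is high. In that case $[\Hess_I]=\sum\sigma_z$, the sum over all $z\in W$ such that $\ell(z)=|I|$ and $z(I)\cap\pm\K=\emptyset$.
\end{theorem}

\begin{proof}
We may assume $\Phi$ is irreducible and $I\neq\emptyset$. Theorems \ref{thm:high}, \ref{thm:low} and \ref{thm:formula} settle the simply laced types. In the others we number the simple roots as in Bourbaki, and write $\varpi_i$ for the fundamental weights. Note that if the product of some of the roots in $I$ is divisible in $H^*(G/B;\mathbb{Z})$ by an integer greater than $1$, then so is $[\Hess_I]$, and $I$ is not multiplicity-free.

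\medskip
{\it Type $C_n$, $n\geq2$.} The long roots form a system of type $A_1^n$, so no root is high. The ideal contains $\theta=2x_1$, which is divisible by $2$.

\medskip
{\it Type $G_2$.} The long roots form a system of type $A_2$, and only $\theta=\varpi_2$ is high. We have $\theta=\sigma_{s_2}$, and $s_2$ is the only simple reflection admissible for $\{\theta\}$. Any larger ideal contains $3\varpi_1-\varpi_2$, and divided differences give $\varpi_2(3\varpi_1-\varpi_2)=3\sigma_{s_2s_1}$.

\medskip
{\it Type $F_4$.} The only roots of heights $11$, $10$ and $9$ are
\[ \theta=\varpi_1,\qquad \beta=s_1\theta=\varpi_2-\varpi_1,\qquad \gamma=s_2\beta=2\varpi_3-\varpi_2. \]
The long roots form a system of type $D_4$, and the high ones are $\theta$ and $\beta$. Divided differences give $\theta=\sigma_{s_1}$, $\theta\beta=\sigma_{s_1s_2}$ and $\theta\beta\gamma=2\sigma_{s_1s_2s_3}$, which proves the classification. For $I=\{\theta\}$ and $I=\{\theta,\beta\}$, the only $z$ of length $|I|$ with $\theta\notin z(I)$ are $s_1$ and $s_1s_2$, respectively. Then $z(I)\subseteq\{\beta,\gamma\}$, and these two roots are not in $\pm\K$ because they are not orthogonal to $\theta$.

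\medskip
{\it Type $B_n$, $n\geq3$.} The long roots form a system of type $D_n$, and the high roots are the $x_i+x_j$ with $i<j$ and $i+j\leq n$. The long roots in $\K$ are the $x_{2i-1}\pm x_{2i}$, which form the cascade of $D_n$.

Suppose $I\subseteq I_0$. Then the product of the roots in $I$ lies in the span of the monomials dividing $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$. This is the span of the Schubert polynomials for $S_n$, so it is preserved by $\partial_{\alpha_1},\ldots,\partial_{\alpha_{n-1}}$, and it is killed by $\partial_{\alpha_n}$. So $m_{I,z}=0$ for $z\notin S_n$, while for $z\in S_n$ both the coefficient and admissibility are the same as in type $D_n$. An element $z\notin S_n$ of length $|I|$ is a sign change times a shorter element of $S_n$. The latter is not admissible, by Lemma \ref{lemma:length}, and sign changes preserve $\pm\K$, so $z$ is not admissible. This proves the formula.

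Now suppose $I\not\subseteq I_0$. Then $I$ contains some $x_i+x_j$ with $i<j$ and $i+j=n+1$. We show that $I$ is not multiplicity-free by induction on $n$, starting from $B_2=C_2$. There are three possibilities.

If $x_1\in I$, then $[\Hess_I]$ is a multiple of
\[ x_1\prod_{j>1}(x_1+x_j)=\sum_{r\geq0}x_1^{2r+1}\,e_{n-1-2r}(x_1,\ldots,x_n), \]
where the $e_i$ are elementary symmetric polynomials. For $i>0$ the class $e_i$ is twice a special Schubert class of the maximal orthogonal Grassmannian (see \cite{fp}), and $x_1^n$ lies in the ideal generated by these $e_i$. So the product is divisible by $2$.

If $x_1+x_n\in I$ and $x_1\notin I$, let $L$ be the standard Levi subgroup of type $B_{n-1}$. The root spaces for $-x_1$ and the $-x_1\pm x_j$ span its vector representation, in which $X=E_{-x_1}$ is a nonisotropic vector. The part of this representation in $H_I$ is the orthogonal complement of the standard maximal isotropic subspace. So $\Hess(X,I)$ meets the Schubert variety $LB/B$ in the variety of complete isotropic flags in $X^\perp\cong\C^{2n-2}$. This has two connected components, and Proposition \ref{prop:conn} applies.

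If $x_1+x_n\notin I$, let $l>1$ be least with $\eta=x_1+x_l\notin I$. Then $1<i<j<l$, and $\eta$ is a long root that is maximal outside $I$. Its orthogonal system has a component $B_{n-2}$, on the indices other than $1$ and $l$. There $x_i+x_j$ has indices $i-1$ and $j-1$, with sum $n-1$, so it is not high. We conclude by Proposition \ref{prop:reduce} and induction.
\end{proof}

Combining this with Theorem \ref{thm:brion} gives a geometric form of the classification.

\begin{corollary}
The variety $\Hess_I$ has a flat degeneration in $G/B$ to a reduced union of Schubert varieties if and only if every root in $I$ is high.
\end{corollary}

We end by returning to $SL_n$. The ideal of a Hessenberg function $h$ is $I=\{x_i-x_j\mid j>h(i)\}$. Let $w(h)$ be the dominant permutation with code $(n-h(1),\ldots,n-h(n))$. The convention of \cite{at} gives the inverse permutation, which does not affect the statement below.

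\begin{corollary}\label{cor:typeA}
The regular semisimple Hessenberg variety of $h$ is multiplicity-free if and only if $w(h)\in S_k$ for some $k$ with $2k\leq n+1$. Its class is then the sum of $\sigma_z$ over the $z\in S_n$ of length $\ell(w(h))$ such that $z(i)+z(j)\neq n+1$ whenever $j>h(i)$.
\end{corollary}

\begin{proof}
We have $\ell(w(h))=|I|$, and may assume $I\neq\emptyset$. The least $k$ with $w(h)\in S_k$ is the largest value of $i+n-h(i)$ with $h(i)<n$. So the least height in $I$ is $n+1-k$, and this exceeds $n/2$ exactly when $2k\leq n+1$. Finally, $\pm\K$ consists of the roots $x_a-x_b$ with $a+b=n+1$.
\end{proof}

For example, $h=(3,4,5,5,5)$ has $k=3$ and $n=5$, so it lies outside the stable range of \cite{at}. Its class is
\[ \sigma_{12543}+\sigma_{13524}+\sigma_{15234}+\sigma_{21453}+\sigma_{23415}+\sigma_{24135}+\sigma_{31254}+\sigma_{32145}. \]

\end{document}
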